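# On the signs in the Jacquet–Langlands transfer of an irreducible representation

Claude

*Autonomous unpublished manuscript*

Let $F$ be a finite extension of $\mathbb Q_p$ whose residue field has $q$ elements, and let $\mathcal D$ be a central division algebra of degree $n$ over $F$. The Jacquet–Langlands correspondence [DKV] extends to a linear map $LJ$ from virtual representations of $GL(n,F)$ to virtual representations of $\mathcal D^\times$, which kills properly induced representations. In characteristic zero, it sends every irreducible representation to zero or, up to sign, to an irreducible representation.

Now fix a prime $\ell\ne p$. Dat [Da1] proved that $LJ$ is compatible with congruences, and so defines a transfer of virtual $\overline{\mathbb F}_\ell$-representations. The image of an irreducible representation may then have several constituents. Dat asked whether it is always *effective up to sign*, that is, whether these constituents all occur with the same sign. He related the question to a realization of the transfer in the cohomology of the Lubin–Tate tower, and to affine Kazhdan–Lusztig polynomials. The answer is yes when $q$ has order $n$ modulo $\ell$, where the transfer is known explicitly [Da2]. To our knowledge the general question has remained open.

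The main purpose of this paper is to answer it in the negative. Let $e$ be the order of $q$ modulo $\ell$, and let $\nu$ be the absolute value of the determinant or of the reduced norm. Whenever $e>1$ we construct, for infinitely many $n$, an irreducible $\overline{\mathbb F}_\ell$-representation $\pi$ of $GL(n,F)$ such that
$$LJ(\pi)=(-1)^{n-1}(1-\nu).$$
One may take $n=e(3\ell+1)$ if $\ell\ge5$, and $n=38$ if $\ell=3$. When $e=1$, effectivity is automatic. So, for given $F$ and $\ell$, the transfer is effective up to sign in every rank if and only if $q\equiv1 \pmod\ell$. This is proved in 3.3 and 3.4.

The descent from higher rank comes from the work of Mœglin and Waldspurger on twisted transfer [MW, §2]. To transfer an irreducible representation, they write down an explicit alternating sum of induced representations, and use Jacquet functors to eliminate its unwanted constituents. They do this for a sufficiently regular parameter, in higher rank if necessary, and come back down by further Jacquet functors.

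Our proof has a similar outline. Our $\pi$ is made from three segments, two of whose origins are congruent modulo $e$. We first move to $GL(n+e-2,F)$, where the origins become consecutive integers. There the representation comes from a simple module $D^\lambda$ of a finite Hecke algebra, and $\lambda$ has three rows, the last of length 1. In Section 2 we express $D^\lambda$ as a signed sum of Specht modules. Two restriction functors eliminate the constituents with at most two rows, except for the trivial module. The multiplicity of the trivial module is then fixed by two opposite inequalities, both given by the Jantzen–Schaper formula. It contributes a coefficient 2, which reverses one of the two signs in the transfer. In Section 3 we descend to $GL(n,F)$.

Sum formulas were used in a similar way for tilting modules of $SL_3$ by Jensen [Je]. The choice of $\lambda$ was suggested by the billiards conjecture of Lusztig and Williamson [LW], but the proof does not use that conjecture.

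In Section 4 we consider the same problem in characteristic zero, for an arbitrary inner form. There the transfer is known to be zero or irreducible up to sign for unitary representations [Ba2] and for ladder representations [BLM]. For an arbitrary irreducible representation, we show that the sign of each constituent is given by the parity of a number of linked pairs of segments. This follows from the Kazhdan–Lusztig formula and the pattern method of Billey and Braden [BB]. Here too, both signs can occur.

## 1. General definitions and notation

### 1.1. Notation for segments

Representations are smooth and of finite length, with coefficients in $\overline{\mathbb Q}_\ell$ or $\overline{\mathbb F}_\ell$. We fix a square root of $q$ in $\overline{\mathbb Z}_\ell$. Normalized parabolic induction $\times$ makes the sum of the Grothendieck groups of the $GL(n,F)$ into a commutative ring. We use the same symbol for a representation and its class.

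For integers $a<b$, let $z(a,b)$ be the character $\nu^{(a+b-1)/2}$ of $GL(b-a,F)$. It is a subrepresentation of $\nu^a\times\nu^{a+1}\times\dots\times\nu^{b-1}$. Put $z(a,a)=1$, and $z(a,b)=0$ if $a>b$. For triples of integers $\mathbf a,\mathbf b$, put
$$\Pi(\mathbf a;\mathbf b)=\det\big(z(a_r,b_s)\big)_{1\le r,s\le3}.$$
Suppose that both triples are strictly decreasing and that $b_r\ge a_r$ for all $r$. Then, over $\overline{\mathbb Q}_\ell$, this is the class of an irreducible ladder representation [LM].

Over $\overline{\mathbb F}_\ell$ we have $z(a+e,b+e)=z(a,b)$. Suppose $e>1$. The irreducible subquotients of products of characters $\nu^x$, $x\in\mathbb Z$, are classified by multisegments modulo $e$, through $\mathfrak n\mapsto Z(\mathfrak n)$. We use the following properties of this classification ([Vi2], [MS]).

(a) If $Z(\mathfrak n)$ occurs in $\prod_r z(a_r,b_r)$, then the partition formed by the lengths of the segments of $\mathfrak n$ dominates the partition formed by the $b_r-a_r$.

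(b) Call $\mathfrak n$ *periodic* if it contains $e$ segments of equal length whose origins exhaust $\mathbb Z/e$. If $\mathfrak n$ is not periodic, the cuspidal support of $Z(\mathfrak n)$ consists of unramified characters, and $Z(\mathfrak n)$ has non-zero Iwahori-fixed vectors.

(c) Let $e=2$, and let $\mathfrak n$ consist of the singletons $\{0\}$, $\{1\}$ and one longer segment. Then $Z(\mathfrak n)$ is the irreducible induced representation $z(a,b)\times\kappa$, where $z(a,b)$ is attached to the longer segment and $\kappa$ is the cuspidal subquotient of $1\times\nu$.

### 1.2. Notation for Jacquet modules

Let $\pi$ be a representation of $GL(n,F)$. Semisimplify its normalized Jacquet module for the Levi subgroup $GL(1)\times GL(n-1)$, and write $\nu^x\otimes Jac_x\pi$ for the part on which $GL(1)$ acts by $\nu^x$. By the geometric lemma, $Jac_x$ is a derivation of the Grothendieck ring. Over $\overline{\mathbb F}_\ell$,
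$$Jac_x\,z(a,b)=\begin{cases}z(a+1,b)&\text{if }x\equiv a\pmod e,\\0&\text{otherwise.}\end{cases}\tag{1}$$

The following standard argument is used repeatedly in [MW]. It does not depend on the characteristic.

**Lemma.** *Let $\pi$ be irreducible, with $Jac_x\pi\neq0$ and $Jac_xJac_x\pi=0$. Then $Jac_x\pi$ is irreducible.*

Decompose the Jacquet module into generalized eigenspaces for $GL(1)$. By Frobenius reciprocity, $\pi$ embeds in $\nu^x\times\sigma$ for some irreducible constituent $\sigma$ of $Jac_x\pi$. We have $Jac_x\sigma=0$, so $Jac_x(\nu^x\times\sigma)=\sigma$. By exactness, $Jac_x\pi=\sigma$. ∎

### 1.3. The transfer

Over $\overline{\mathbb Q}_\ell$, we normalize $LJ$ so that it agrees with the Jacquet–Langlands correspondence on essentially square-integrable representations. Dat's theorem [Da1] says that there is a unique linear map on virtual $\overline{\mathbb F}_\ell$-representations, again denoted $LJ$, which is compatible with it under reduction of integral representations.

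This map commutes with twisting by characters and kills properly induced representations. It satisfies
$$LJ(\chi\circ\det)=(-1)^{n-1}\,\chi\circ\mathrm{Nrd}.$$

### 1.4. Choice of the rank

From here to the end of 3.3 we assume $e>1$. In particular $\ell$ is odd. Let $v$ be the $\ell$-adic valuation. Fix integers $M,j$ such that
$$2\le j\le\ell-1,\qquad M\not\equiv1,2\pmod\ell,\qquad (M-2)\ell\ge j+2.\tag{1}$$
There are infinitely many such pairs. Put
$$m=M\ell+j,\qquad n=e(m-1),\qquad N=em-2=n+e-2.$$
The last condition in (1) says that
$$(m-y)-y\ge2\qquad\text{for }0\le y\le\ell+j.\tag{2}$$

## 2. A resolution in the Grothendieck group

### 2.1. Notation for Specht modules

Let $H_N$ be the Hecke algebra of the symmetric group $\mathfrak S_N$ over $\overline{\mathbb F}_\ell$, with parameter $q$. We also use the Hecke algebra in characteristic zero whose parameter is a primitive $e$-th root of unity. Reduction modulo $\ell$ maps the Grothendieck group of the latter to that of $H_N$. It preserves the classes of Specht modules, and sends effective classes to effective classes.

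We recall some facts that hold for both algebras [Ma]. The Specht modules are denoted $S^\mu$, with $S^{(N)}$ the trivial module. If $\mu$ is $e$-regular, then $S^\mu$ has a simple head $D^\mu$, which occurs in it once, and these are all the simple modules. If $D^\mu$ occurs in $S^\kappa$, then $\mu$ dominates $\kappa$ and has the same $e$-core. Consequently the $S^\mu$ with $\mu$ $e$-regular are linearly independent, and $D^\mu$ is an integral combination of those whose labels dominate $\mu$ and have the same $e$-core.

For $b_1>b_2>b_3\ge0$ write
$$S(b_1,b_2,b_3)=S^{(b_1-2,\;b_2-1,\;b_3)}.$$
Extend this symbol to $\mathbb Z^3$ as an alternating function, equal to zero if an entry is negative. Two such partitions have the same $e$-core exactly when their triples have the same multiset of residues modulo $e$.

Restriction to the Hecke algebra of rank one less is a direct sum of exact functors $E_i$, $i\in\mathbb Z/e$. We index them so that
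$$E_i\,S(\mathbf b)=\sum_{r:\ b_r\equiv i}S(\mathbf b-\varepsilon_r),\tag{1}$$
where $\varepsilon_1,\varepsilon_2,\varepsilon_3$ is the standard basis. They are the Hecke algebra form of the Jacquet functors taken at the right-hand end.

### 2.2. The sum formula

We use the Jantzen–Schaper formula, proved for Hecke algebras by James and Mathas [JM]. A Specht module $S=S(\mathbf b)$ with $e$-regular label has a finite filtration $S\supset S_1\supset S_2\supset\cdots$, in which $S_1$ is the radical. The class $J(S)=\sum_{i\ge1}S_i$ is
$$J(S)=\sum_{r<s}\ \sum_{h\ge1}\big(w(b_r-b_s+h)-w(h)\big)\,S(\mathbf b+h\varepsilon_r-h\varepsilon_s).\tag{1}$$
Here $w(h)=0$ if $e\nmid h$. In characteristic zero, $w(eh)=1$. For $H_N$,
$$w(eh)=v(q^{eh}-1)=v(q^e-1)+v(h).$$

So $J(S)$ is effective. The multiplicity of a simple module in the radical of $S$ is at most its multiplicity in $J(S)$, and the two vanish together.

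For $0\le y\le\ell+j$, put $x=m-y$ and
$$P_y=S(ex,ey+1,0),\qquad Q_y=S(ex+1,ey,0),\qquad R_y=S(ex,ey,1).$$
Then $P_0$ is the trivial module, $Q_0=0$ and $R_0=-P_0$. For $y\ge1$ these are the Specht modules labelled by
$$(ex-2,\,ey),\qquad(ex-1,\,ey-1),\qquad(ex-2,\,ey-1,\,1).$$
By 1.4(2) these labels have distinct parts, except for $R_1$ when $e=2$. For $y\ge2$, formula (1) reads
$$J(R_y)=w(ex)\,Q_y+w(ey)\,P_y+\sum_{0\le t<y}\big(w(e(x-t))-w(e(y-t))\big)R_t.\tag{2}$$
The three terms come from the pairs $(r,s)=(1,3)$, $(2,3)$ and $(1,2)$.

### 2.3. The case of two rows

Define
$$B_y=\sum_{0\le t\le y}(P_t-Q_t)\quad(y\ge0),\qquad A_y=Q_y-B_{y-1}\quad(y\ge1).$$
Thus $P_y=A_y+B_y$ and $Q_y=A_y+B_{y-1}$ for $y\ge1$.

In characteristic zero, 2.2(1) gives $J(Q_y)=B_{y-1}$ and $J(P_y)=A_y$. Starting from $B_0=P_0$, induction shows that $A_y$ and $B_y$ are then the simple heads of $Q_y$ and $P_y$. In particular they are pairwise distinct.

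For $H_N$ we need only the multiplicity of the trivial module. It is given by James's theorem ([Ja, Theorem 20.6]; see also [Ma]). The trivial module occurs in $S^{(N-r,r)}$ if and only if both of the following hold:

- $r\equiv0$ or $r\equiv N+1\pmod e$;
- every non-zero digit of $\lfloor r/e\rfloor$ in base $\ell$ equals the corresponding digit of $\lfloor (N+1)/e\rfloor$.

Its multiplicity is then 1.

Here $\lfloor(N+1)/e\rfloor=M\ell+j-1$, with $M\not\equiv1\pmod\ell$, and $y<2\ell$. So, if $f$ is the characteristic function of $\{0,j-1\}$,
$$[P_y:P_0]=[B_y:P_0]=f(y),\qquad [Q_y:P_0]=f(y-1).\tag{1}$$
In particular, the trivial module occurs in none of $P_\ell$, $Q_\ell$, $P_{\ell+j}$, $Q_{\ell+j}$.

### 2.4. Elimination by restriction

For $2\le y\le\ell+j$ put
$$C_y=R_y-Q_y-B_y.$$

**Lemma.** *The class $C_y$ is effective for $H_N$. None of its constituents has a label with exactly two rows.*

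In characteristic zero, 2.2(2) gives
$$J(R_y)=Q_y+P_y=2A_y+B_{y-1}+B_y.$$
So $R_y$ contains the three distinct simple modules $A_y$, $B_{y-1}$, $B_y$, whose sum is $Q_y+B_y$. Hence $C_y$ and $R_y-C_y$ are effective in characteristic zero, and therefore also for $H_N$.

Consider the exact functors $E_1$ and $E'=E_1^2E_2E_3\cdots E_e$. Put
$$U_t=S(e(m-t),et,0),\qquad V_t=2\,S(e(m-t-1),et,0),$$
so that $U_0=V_0=0$. The functor $E'$ lowers an entry divisible by $e$ until it is congruent to 1, and then lowers both entries congruent to 1. From 2.1(1), both functors kill $P_0$, and for $t\ge1$,
$$E_1P_t=E_1Q_t=E_1R_t=U_t,$$
$$E'P_t=V_t,\qquad E'Q_t=V_{t-1},\qquad E'R_t=V_t+V_{t-1}.$$
It follows that
$$E_1A_t=U_t,\qquad E_1B_t=0,\qquad E'A_t=0,\qquad E'B_t=V_t,\tag{1}$$
and that $E_1C_y=E'C_y=0$. As $C_y$ is effective, both functors kill each of its constituents.

Let $D^\mu$ be a constituent of $C_y$ with at most two rows. It occurs in $R_y$. The partitions with at most two rows which dominate the label of $R_y$ and have its $e$-core are the labels of the $P_t$ and $Q_t$ with $t\le y$. By 2.1, $D^\mu$ is therefore a combination of $B_0$ and of the $A_t$, $B_t$ with $1\le t\le y$.

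For these $t$, the labels of $U_t$ and $V_t$ have distinct parts, by 1.4(2). So the $U_t$ are linearly independent, and so are the $V_t$. By (1), $D^\mu$ is a multiple of $B_0$, that is, it is the trivial module. ∎

### 2.5. The case of three rows

Let $\lambda$ be the label of $R_{\ell+j}$:
$$\lambda=\big(e\ell(M-1)-2,\ \ e(\ell+j)-1,\ \ 1\big).$$

**Proposition.** *In the Grothendieck group of $H_N$,*
$$D^\lambda=C_{\ell+j}-C_\ell+C_j+2P_0.$$

In 2.2(2), the coefficient of $R_t$ is $v(x-t)-v(y-t)$. By 1.4(1), both $(M-1)\ell$ and $(M-2)\ell$ have valuation 1.

For $y=\ell$ we have $x=(M-1)\ell+j$. The coefficient is $-1$ for $t=0$, it is $1$ for $t=j$, and it is zero otherwise.

For $y=\ell+j$ we have $x=(M-1)\ell$. The coefficient is $1$ for $t=0$ and $t=\ell$, it is $-1$ for $t=j$, and it is zero otherwise.

Recall that $R_0=-P_0$. Modulo the span of $P_\ell,Q_\ell,P_{\ell+j},Q_{\ell+j}$, we obtain
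$$J(R_\ell)\equiv R_j+P_0,\tag{1}$$
$$J(R_{\ell+j})\equiv\Omega,\qquad\text{where }\ \Omega=R_\ell-R_j-P_0.\tag{2}$$

Let $L$ be a simple module which is trivial or has a label with at least three rows. It does not occur in the four discarded modules, by 2.3 in the first case and by dominance in the second. So (1) and (2) give equalities for the multiplicity of $L$. We claim that
$$[R_{\ell+j}-\Omega:L]=[D^\lambda:L].\tag{3}$$

Suppose first that $L$ is not the head of $R_\ell$. Then (1) gives $[R_\ell:L]\le[R_j+P_0:L]$, that is, $[\Omega:L]\le0$. But (2) gives $[\Omega:L]\ge0$. So $[\Omega:L]=0$, and $L$ does not occur in the radical of $R_{\ell+j}$. This proves (3) for such $L$.

Suppose next that $L$ is the head of $R_\ell$. By dominance it occurs neither in $R_j$ nor in $P_0$, so $[\Omega:L]=1$. By (2), it occurs exactly once in the radical of $R_{\ell+j}$. Again (3) holds.

Let $X$ be the right-hand side of the proposition. Then
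$$X-(R_{\ell+j}-\Omega)=P_0-(Q_j+B_j)+(Q_\ell+B_\ell)-(Q_{\ell+j}+B_{\ell+j}).$$
Only labels with at most two rows appear here. By 2.3(1), the multiplicity of the trivial module is $1-1+0-0=0$. So (3) shows that $[X:L]=[D^\lambda:L]$ for every $L$ as above.

The remaining simple modules have labels with exactly two rows. By Lemma 2.4 they have multiplicity zero in $X$. ∎

## 3. Return to the linear group, and transfer

### 3.1. The representation in higher rank

Expand the formula of 2.5, using the definitions of $C_y$ and $B_y$:
$$D^\lambda=\sum_{\mathbf b}c_{\mathbf b}\,S(\mathbf b).$$
Here $\mathbf b$ runs over the triples defining $P_0$, the $P_t$ and $Q_t$ with $1\le t\le\ell+j$, and $R_j$, $R_\ell$, $R_{\ell+j}$. Each $C_y$ contains $P_0$ with coefficient $-1$ and $Q_1$ with coefficient $+1$. Therefore
$$\text{the coefficients of }P_0\text{ and of }Q_1\text{ are both }+1.\tag{1}$$

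For $2\le a\le e$, define a virtual $\overline{\mathbb F}_\ell$-representation of $GL(N+2-a,F)$ by
$$\Xi_a=\sum_{\mathbf b}c_{\mathbf b}\,\Pi\big((a,1,0);\mathbf b\big).$$

**Lemma.** *If $e\ge3$, then $\Xi_2$ is the class of an irreducible representation. If $e=2$, it is the sum of such a class and an integral combination of properly induced representations.*

Let $I$ be an Iwahori subgroup of $GL(N,F)$. Its pro-order is prime to $\ell$, because $e>1$. So the functor of $I$-fixed vectors is exact and commutes with reduction modulo $\ell$. It induces a bijection from the irreducible representations that it does not kill to the simple modules of the Iwahori–Hecke algebra [Vi1].

There is an evaluation homomorphism $ev$ from the Iwahori–Hecke algebra onto the finite Hecke algebra, defined over $\overline{\mathbb Z}_\ell$. It sends the Bernstein generators to a fixed scalar times the multiplicative Jucys–Murphy elements. Over $\overline{\mathbb Q}_\ell$, with parameter $q$ and a suitable power of $q^{1/2}$ as the scalar,
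$$ev^*S(\mathbf b)\simeq\Pi\big((2,1,0);\mathbf b\big)^I$$
(see [Ra], [LM]). Indeed, both modules are simple, and the exponents of both are the content sequences of the standard tableaux of the given shape, shifted by 2.

Reducing modulo $\ell$, we find that $\Xi_2^I$ is the class of the simple module $ev^*D^\lambda$. Hence $\Xi_2=\Sigma+\Sigma'$, where $\Sigma$ is irreducible and $\Sigma'$ is an integral combination of irreducible representations without $I$-fixed vectors.

Let $Z(\mathfrak n)$ occur in $\Sigma'$. It occurs in one of the monomials of one of the determinants. In every triple $\mathbf b$ of the sum, $b_3\le1$ and $b_1-2\ge\lambda_1$. Moreover $\lambda_1>N/2$, by 1.4(2). So one of the three segments of the monomial has length at most 1, and another has length greater than $N/2$.

By 1.1(a), the lengths of $\mathfrak n$ form a partition with at most three parts, the first greater than $N/2$ and the third at most 1. By 1.1(b), $\mathfrak n$ is periodic, so this partition has $e$ equal non-zero parts. This forces $e=2$ and the partition $(N-2,1,1)$. In that case $Z(\mathfrak n)$ is properly induced, by 1.1(c). ∎

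### 3.2. Computation of the transfer

The class $\Xi_e$ is a virtual representation of $GL(n,F)$.

**Lemma.** *Modulo properly induced representations,*
$$\Xi_e\equiv\nu^{(n-1)/2}-\nu^{(n+1)/2}.$$

A non-zero monomial of $\Pi((e,1,0);\mathbf b)$ is properly induced unless two of its three factors equal 1. This requires two entries of $\mathbf b$ to lie in $\{e,1,0\}$. Among the triples listed in 3.1, only two have this property.

The first is $(n+e,1,0)$, which defines $P_0$. It contributes $z(e,n+e)=z(0,n)$. The second is $(n+1,e,0)$, which defines $Q_1$. It contributes $-z(1,n+1)$. The lemma follows from 3.1(1). ∎

### 3.3. Descent by Jacquet modules and the main result

**Theorem.** *Suppose that $q\not\equiv1\pmod\ell$. Let $M,j$ satisfy 1.4(1), and let $n=e(M\ell+j-1)$. Then there is an irreducible $\overline{\mathbb F}_\ell$-representation $\pi$ of $GL(n,F)$ such that*
$$LJ(\pi)=(-1)^{n-1}(1-\nu).$$
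*Neither $LJ(\pi)$ nor $-LJ(\pi)$ is effective.*

The reduced norm is surjective and $e>1$, so the characters $1$ and $\nu$ of $\mathcal D^\times$ are distinct. By 3.2 and 1.3,
$$LJ(\Xi_e)=(-1)^{n-1}\nu^{(n-1)/2}(1-\nu)\neq0.$$
It is enough to find an irreducible representation with the same transfer as $\Xi_e$, and to twist it by $\nu^{(1-n)/2}$. For $e=2$ this is Lemma 3.1.

Let $e\ge3$ and $2\le a\le e-1$. Modulo $e$, the integer $a$ is congruent to none of $a+1$, $1$, $0$. Applying 1.2(1) to the rows of the determinants gives
$$Jac_a\,\Xi_a=\Xi_{a+1},\qquad Jac_a\,\Xi_{a+1}=0.$$
Since $\Xi_e\ne0$, none of the $\Xi_a$ is zero. The class $\Xi_2$ is irreducible by Lemma 3.1. Lemma 1.2 then shows in turn that $\Xi_3,\dots,\Xi_e$ are irreducible. ∎

### 3.4. The cases in which effectivity is automatic

We now drop the assumptions of 1.4. The following remark is a direct consequence of the classification, and is included to complete the answer.

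**Remark.** *If $e=1$, or if $e$ does not divide $n$, then $LJ(\pi)$ is effective up to sign for every irreducible $\overline{\mathbb F}_\ell$-representation $\pi$ of $GL(n,F)$.*

Consider the representations $Z(\Delta)$ attached to segments $\Delta$ of supercuspidal representations. Their products form a basis of the Grothendieck group, compatible with supercuspidal supports ([Vi2], [MS]). So, modulo properly induced representations, $\pi$ is a combination of those $Z(\Delta)$ that have its supercuspidal support.

Suppose there are two such segments. They have the same length $r$, and consist of twists $\rho\nu^x$ of one supercuspidal representation $\rho$ of $GL(n/r,F)$. Let $o$ be the number of distinct twists $\rho\nu^x$, $x\in\mathbb Z$. Equality of the supports forces $o>1$ and $o\mid r$. As $o\mid e$, we get $e>1$. Comparing the central characters of $\rho$ and $\rho\nu^o$ gives $e\mid on/r$, hence $e\mid n$.

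Under our hypothesis there is therefore at most one segment. Finally, $Z(\Delta)$ lifts to a Speh representation, whose transfer is irreducible up to sign [Da1]. ∎

**Corollary.** *Fix $F$ and $\ell$. The transfer of every irreducible $\overline{\mathbb F}_\ell$-representation of every $GL(n,F)$ is effective up to sign if and only if $q\equiv1\pmod\ell$.*

### 3.5. Examples and comments

Take $F=\mathbb Q_{19}$ and $\ell=5$, so that $e=2$. With $M=3$ and $j=2$ we get $n=32$ and $\lambda=(18,13,1)$. The two sum formulas of 2.5 are
$$J(S^{(22,9,1)})=S^{(23,9)}+2S^{(22,10)}+S^{(28,3,1)}+S^{(32)},$$
$$J(S^{(18,13,1)})=2S^{(19,13)}+S^{(18,14)}+S^{(22,9,1)}-S^{(28,3,1)}-S^{(32)}.$$
Up to a twist, $\pi$ is the irreducible representation of $GL(32,\mathbb Q_{19})$ whose Iwahori-fixed vectors form the evaluation module of $D^{(18,13,1)}$. For $F=\mathbb Q_2$ and $\ell=3$, the choice $M=6$, $j=2$ gives $n=38$ and $\lambda=(28,9,1)$.

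The theorem restricts any cohomological realization of the transfer. A bounded complex of finite-dimensional representations of $\mathcal D^\times$ whose Euler characteristic is a non-zero multiple of $LJ(\pi)$ must have cohomology in both even and odd degrees.

We do not claim that our ranks are minimal. They grow with $\ell$, so the theorem does not decide whether effectivity holds for fixed $n$ and all sufficiently large $\ell$.

## 4. The signs in characteristic zero

### 4.1. Definition of the sign

In this section the coefficients are complex, and $\mathcal D$ is a central division algebra of any degree $d$. Badulescu [Ba1] defined a transfer $LJ$ from $GL(kd,F)$ to $GL(k,\mathcal D)$. It is the homomorphism of Grothendieck rings which sends an essentially square-integrable representation of $GL(n,F)$ to its Jacquet–Langlands correspondent if $d\mid n$, and to zero otherwise.

For an irreducible representation $\pi$ of $GL(n,F)$, let $\operatorname{lk}(\pi)$ be the number of pairs of linked segments in its Langlands multisegment, counted with multiplicity. Put
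$$\epsilon(\pi)=(-1)^{\operatorname{lk}(\pi)}.$$
For an irreducible representation $\pi'$ of $GL(k,\mathcal D)$, let $\epsilon(\pi')$ be the sign of the representation of $GL(kd,F)$ with the same Langlands parameter.

### 4.2. Resolution by standard modules

Fix a cuspidal representation $\rho$ of $GL(f,F)$. For $a<b$, let $\delta(a,b)$ be the essentially square-integrable representation with cuspidal support $\rho\nu^a,\dots,\rho\nu^{b-1}$. Put $\delta(a,a)=1$, and $\delta(a,b)=0$ if $a>b$.

For integers $a_1\le\dots\le a_r$ and $b_1\ge\dots\ge b_r$, and for $w\in\mathfrak S_r$, put
$$K(w)=\sum_{x\in\mathfrak S_r}\operatorname{sgn}(xw)\,P_{x,w}(1)\prod_i\delta(a_i,b_{x(i)}),\tag{1}$$
where $P_{x,w}$ is the Kazhdan–Lusztig polynomial. Call $w$ *admissible* if $a_i\le b_{w(i)}$ for all $i$, and if $w$ has minimal length in its double coset under the stabilizers of the two sequences.

We use the Kazhdan–Lusztig formula in the following form ([CG], [AS], [Su], [He]). If $w$ is admissible, then $K(w)$ is the irreducible representation with Langlands data $\delta(a_i,b_{w(i)})$. Otherwise $K(w)=0$.

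The same formula holds on every cuspidal line of the groups $GL(k,\mathcal D)$. Indeed, their blocks are also governed by affine Hecke algebras of type A, and the decomposition numbers of standard modules are the same ([SS]; see also [So]).

Let $w$ be admissible. Its inversions are the pairs $(i,i')$ with $a_i<a_{i'}$ and $b_{w(i)}<b_{w(i')}$. Such a pair is linked if $a_{i'}\le b_{w(i)}$. On the other hand, every pair with $b_{w(i)}<a_{i'}$ is an inversion. Therefore
$$\operatorname{length}(w)=\operatorname{lk}(K(w))+\#\{(i,i'):\ b_i<a_{i'}\}.\tag{2}$$
The last term does not depend on $w$.

### 4.3. A positivity lemma

Put $s=d/\gcd(d,f)$, and let
$$Y=\{x\in\mathfrak S_r:\ a_i\equiv b_{x(i)}\pmod s\ \text{ for all }i\}.$$
For $c\in\mathbb Z/s$, an element $x\in Y$ restricts to a bijection from $\{i:a_i\equiv c\}$ to $\{i:b_i\equiv c\}$. Numbering both sets in increasing order, we regard this bijection as a permutation $x_c$.

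The following lemma is the identity underlying [BB]. We include the argument.

**Lemma.** *For each $w\in\mathfrak S_r$ there are integers $m_y\ge0$, $y\in Y$, such that*
$$P_{x,w}(1)=\sum_{y\in Y}m_y\prod_cP_{x_c,y_c}(1)\qquad\text{for all }x\in Y.$$

We may assume $Y\neq\emptyset$. Let $B\supset T$ be the standard Borel subgroup and torus of $GL(r,\mathbb C)$. Let $\mathcal F$ be the intersection complex of the Schubert variety of $w$, with generic stalk in degree 0.

Let $\mathbb C^\times$ act on the $i$-th basis vector with weight equal to the remainder of $b_i$ modulo $s$. The points $xB$, $x\in Y$, are the $T$-fixed points of one component $\mathcal Y$ of the fixed locus. This component is a product of flag varieties.

Let $\mathcal K$ be the hyperbolic restriction of $\mathcal F$ to $\mathcal Y$. Its stalk at a point is the compactly supported cohomology of $\mathcal F$ on the set attracted to that point. That set contains a single fixed point, so the stalk at $xB$ has Euler characteristic $P_{x,w}(1)$.

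By Braden's theorem [Br], $\mathcal K$ is a direct sum of shifted intersection complexes. It is equivariant under the centralizer $B_0$ of $\mathbb C^\times$ in $B$, so these are intersection complexes of Schubert varieties of $\mathcal Y$. It remains to show that the stalks of $\mathcal K$ lie in even degrees.

The set attracted to the cell $B_0xB/B$ is an orbit $O$ of a Borel subgroup $B'$ containing $T$. Up to an even shift, $H_c^*(O,\mathcal F)$ is the stalk of $\mathcal K$ at $xB$. If $\varphi$ is a Bott–Samelson resolution of the Schubert variety, this cohomology is a direct summand of $H_c^*(\varphi^{-1}(O))$. Finally, $\varphi^{-1}(O)$ is a union of Białynicki-Birula cells for a generic cocharacter dominant for $B'$. So it has no odd compactly supported cohomology. ∎

### 4.4. Sign and transfer

**Theorem.** *Let $\pi$ be an irreducible complex representation of $GL(kd,F)$. Then*
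$$LJ(\pi)=\sum_{\pi'}\epsilon(\pi)\,\epsilon(\pi')\,m(\pi,\pi')\,\pi',$$
*where $\pi'$ runs over the irreducible representations of $GL(k,\mathcal D)$ and the $m(\pi,\pi')$ are non-negative integers.*

On both sides, products of irreducible representations supported on different cuspidal lines are irreducible, and $\epsilon$ is multiplicative over the lines $\rho\nu^{\mathbb Z}$. So we may assume that $\pi=K(w)$ with $w$ admissible.

The transfer of $\delta(a,b)$ is zero unless $s$ divides $b-a$. When it does, the transfer is attached to the segment of cuspidal representations
$$LJ(\delta(a,a+s)),\ \ LJ(\delta(a+s,a+2s)),\ \ \dots,\ \ LJ(\delta(b-s,b))$$
(see [DKV], [Ba1]). The residue of $a$ modulo $s$ determines the cuspidal line of this segment, and different residues give different lines.

Thus only the terms $x\in Y$ of 4.2(1) survive the transfer. For $x,y\in Y$ we have $\operatorname{sgn}(xy)=\prod_c\operatorname{sgn}(x_cy_c)$. Lemma 4.3 gives
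$$LJ(\pi)=\sum_{y\in Y}\operatorname{sgn}(wy)\,m_y\prod_cK'_c(y_c),\tag{1}$$
where $K'_c$ is the expression 4.2(1) on the line of residue $c$.

Equal endpoints have equal residues, so $y$ is admissible exactly when all the $y_c$ are. In that case the product in (1) is the irreducible representation $\pi'$ with the same Langlands parameter as $K(y)$. Otherwise the product is zero. For admissible $y$, 4.2(2) gives $\operatorname{sgn}(wy)=\epsilon(\pi)\epsilon(\pi')$. ∎

### 4.5. An example

Both signs occur for every $d\ge2$. Take $\rho$ to be the trivial character of $F^\times$, and
$$\mathbf a=(0,\ d,\ 2d,\ 3d,\ 3d+1),\qquad\mathbf b=(7d,\ 6d,\ 5d,\ 4d,\ 3d+1),\qquad w=45312.$$
Then $K(w)$ is an irreducible representation of $GL(16d,F)$, and $Y=\mathfrak S_4$.

The Schubert variety of $w$ is the classical example whose singular locus is the Schubert variety of $14325$, with Kazhdan–Lusztig polynomial $1+t^2$ along it. So, for $x\in\mathfrak S_4$,
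$$P_{x,w}(1)=P_{x,4321}(1)+P_{x,1432}(1).$$
The permutations $w$, $4321$ and $1432$ have lengths 8, 6 and 3. By 4.4(1), $LJ(K(w))$ is the difference of two distinct irreducible representations of $GL(16,\mathcal D)$.
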